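\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\K}{\widetilde{\mathcal{K}}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\DI}{\mathbf{DI}_d}
\newcommand{\Sing}{\mathbf{Sing}_d}
\newcommand{\dimH}{\dim_{\mathrm{H}}}

\title{A Short Proof of the Dimension Formula for Singular Vectors in Function Fields}
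\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Aranov and Kim on the Hausdorff dimension of singular and $\varepsilon$-Dirichlet improvable vectors over $\F((x^{-1}))$, with better constants. Gaussian elimination turns the problem into a random race of $d+1$ runners, and one lemma about this race yields both the upper and the lower bound.
\end{abstract}
\maketitle

\section{Introduction}
By Dirichlet's theorem, for $\bth\in\mathbb{R}^d$ and $T>1$ one can always find $(\mathbf{a},b)\in\Z^d\times\Z$ with $0<|b|<T$ and $\|b\bth-\mathbf{a}\|\leq T^{-1/d}$ in the supremum norm. One calls $\bth$ \textit{$\varepsilon$-Dirichlet improvable} when the system
\begin{equation}\label{eq:DI}
\|b\bth-\mathbf{a}\|<\varepsilon T^{-1/d},\qquad 0<|b|<T
\end{equation}
is solvable for all sufficiently large real $T$, and \textit{singular} when this is so for each $\varepsilon>0$.

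Singular vectors go back to Khintchine \cite{K}. For $d\geq2$ they form a set of Hausdorff dimension $\frac{d^2}{d+1}$, as shown by Cheung \cite{C} for $d=2$ and by Cheung and Chevallier \cite{CC} in general. Both papers also estimate how much larger the dimension of the $\varepsilon$-Dirichlet improvable set is, and the exact order of this excess is now known by work of Yang and Zhu \cite{YZ}. For singular matrices, see \cite{KKLM,DFSU}.

This paper concerns the same questions in positive characteristic. Let $\cR=\F[x]$, and let $\K=\F((x^{-1}))$ with the absolute value $|f|=q^{\deg f}$. Vectors over $\K$ carry the supremum norm. Taking $(\mathbf{a},b)\in\cR^d\times\cR$ in \eqref{eq:DI} defines the set $\DI(\varepsilon)\subseteq\K^d$ of $\varepsilon$-Dirichlet improvable vectors and the set $\Sing=\bigcap_{\varepsilon>0}\DI(\varepsilon)$ of singular vectors. Bang, Kim, and Lim \cite{BKL} obtained $\dimH\Sing\leq\frac{d^2}{d+1}$ by means of a Margulis function. Aranov and Kim then proved the following.

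\begin{theorem}[{\cite[Theorem 1.2]{AK}}]\label{thm:AK}
Let $d\geq 2$. Then
\begin{enumerate}
\item $\dimH\Sing=\frac{d^2}{d+1}$;
\item for every $\varepsilon>0$,
\[\begin{split}
&\frac{d^2}{d+1}+\frac{d}{d+1}\log_q \left(1+\frac{(q-1)^2}{q^{2d+\frac{d^2}{d-1}}}\left(\frac{q-1}{q}-\varepsilon^{d-1}\right)\varepsilon^{d}\right)\\
&\qquad\leq \dimH \DI(\varepsilon)
\leq \frac{d^2}{d+1}+\frac{d}{d+1}\log_q\left(1+\sqrt{(q-1)^2(q+1)^dq^{2d} \varepsilon^d}\right),
\end{split}\]
where the first inequality is asserted whenever its left side is defined.
\end{enumerate}
\end{theorem}

Our aim is a simple proof of this theorem. It comes out in a slightly stronger form.

\begin{theorem}[Corollaries \ref{cor:upper} and \ref{cor:lower}]\label{thm:main}
Let $d\geq2$. Then
\begin{enumerate}
\item $\dimH\Sing=\frac{d^2}{d+1}$;
\item for $0<\varepsilon\leq1$,
\[
\frac{d^2}{d+1}+\frac{\varepsilon^d}{6q}\leq\dimH\DI(\varepsilon)\leq\frac{d^2}{d+1}+\frac{\sqrt{2(q\varepsilon)^d}}{\log q}.
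\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:AK} assuming Theorem \ref{thm:main}]
For $\varepsilon>1$ the lower bound is less than $\frac{d^2}{d+1}$, so it follows from $\Sing\subseteq\DI(\varepsilon)$. For $\varepsilon\leq1$, since $2d+\frac{d^2}{d-1}\geq8$, the logarithm in the lower bound is at most $\log_q(1+q^{-6}\varepsilon^d)\leq2q^{-6}\varepsilon^d<\frac{\varepsilon^d}{6q}$.

The square root in the upper bound equals $\Delta=(q-1)(q^2+q)^{d/2}(q\varepsilon)^{d/2}$. If $\Delta\geq q-1$, the bound is at least $d$ and there is nothing to prove. Otherwise $\varepsilon<1$, and concavity of the logarithm gives
\[
\frac{d}{d+1}\log_q(1+\Delta)\geq\frac23\cdot\frac{\Delta}{q-1}\geq4(q\varepsilon)^{d/2}\geq\frac{\sqrt{2(q\varepsilon)^d}}{\log q}.\qedhere
\]
\end{proof}

Let us explain where the simplification comes from. The proof in \cite{AK} adapts that of \cite{CC}. It uses best approximations, Farey lattices, Minkowski's second theorem, lattice point counts, averages of arithmetic functions, separation estimates, and three dimension theorems for self-similar structures. None of these is needed here. We read the coefficients of $\bth$ one degree at a time and maintain a reduced basis of an associated lattice. The lengths of its $d+1$ vectors evolve like the positions of runners in a race with explicit transition probabilities (Proposition \ref{prop:race}). Both bounds then follow from Lemma \ref{lem:barrier}, which says that keeping a runner at rest behind a barrier costs a factor $q^{-1}$ in measure per step. The only facts we quote are the elementary properties of Hausdorff dimension in \S\ref{sec:pre}.

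\begin{remark} Several ingredients come from earlier work.
\begin{enumerate}
\item The race is a version of the battery--discharge model of Vielhaber and Canales \cite{VC1} for the linear complexity of multisequences. In \cite{VC2} they used it to bound the dimension of sets with prescribed upper and lower growth rates of linear complexity. Kwon \cite{Kw} proves related exact laws. The basis update is of the kind used to compute Pad\'e approximants \cite{BL}, and the deterministic rules of the race correspond to the description of successive minima by Roy and Waldschmidt \cite{RW}.
\item The blocks in \S\ref{sec:upper} imitate the accelerated sequence of best approximations in \cite{C,CC,AK}. In \S\ref{sec:lower} we gain dimension by letting the length of each excursion vary, as is done in \cite{CC,AK,YZ}.
\item Lemma \ref{lem:barrier} is an instance of the standard likelihood ratio martingale. Our contribution is the choice of barriers in Propositions \ref{prop:pattern} and \ref{prop:offspring}, which replace all the counting in \cite{AK}.
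\end{enumerate}
\end{remark}

After fixing notation in \S\ref{sec:pre}, we construct the race in \S\ref{sec:race}. The upper bounds are proved in \S\ref{sec:upper} and the lower bounds in \S\ref{sec:lower}.

\section{Preliminaries}\label{sec:pre}
Throughout, $d\geq2$ and $\cO=\F[[x^{-1}]]$. The sets $\DI(\varepsilon)$ and $\Sing$ are invariant under translation by the countable group $\cR^d$, and $\K^d=\cR^d+\cO^d$. Since Hausdorff dimension is countably stable, we consider only $\bth\in\cO^d$.

Let $\mu$ be the Haar probability measure on $\cO^d$. For $n\geq0$, an \textit{$n$-ball} is a coset of $x^{-n}\cO^d$ in $\cO^d$. It has diameter $q^{-n}$ and measure $q^{-dn}$. It splits into $q^d$ disjoint $(n+1)$-balls, its \textit{children}. Every subset of $\cO^d$ of diameter $q^{-n}$ lies in one $n$-ball, so the covering bound and the mass distribution principle (see \cite[Chapter 4]{F}) take the following form.

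\begin{lemma}\label{lem:dim}
Let $A\subseteq\cO^d$ and $\sigma\geq0$.
\begin{enumerate}
\item If the number of $n$-balls meeting $A$ is at most $q^{\sigma n+o(n)}$, then $\dimH A\leq\sigma$.
\item If $A$ is compact and carries a Borel probability measure $\nu$ with $\nu(B)\leq q^{-\sigma n+o(n)}$ uniformly over $n$-balls $B$, then $\dimH A\geq\sigma$.
\end{enumerate}
\end{lemma}

\section{Reduced bases, the race, and barriers}\label{sec:race}
\subsection{Reduced bases and the race}
For $\bth\in\cO^d$ and $n\geq0$, consider the lattice
\[
\Lambda_n(\bth)=\{(x^{-n}b,\ b\bth-\mathbf{a}):(\mathbf{a},b)\in\cR^d\times\cR\}\subseteq\K^{d+1}.
\]
We treat vectors as columns, with coordinates numbered $0,\dots,d$ and standard basis $\mathbf{e}_0,\dots,\mathbf{e}_d$.

\begin{proposition}\label{prop:race}
There are functions $\mathbf{y}(n)=(y_0(n),\dots,y_d(n)):\cO^d\to\Z^{d+1}$ for $n\geq0$, with $\mathbf{y}(0)=0$ and $\mathbf{y}(n)$ constant on $n$-balls, which have the following properties.
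\begin{enumerate}
\item\label{it:move} One obtains $\mathbf{y}(n+1)$ by adding $1$ to one coordinate of $\mathbf{y}(n)$. We write $\ell_n$ for the old value of this coordinate, and put $\ell_{-1}=-1$.
\item\label{it:speed} We have $\ell_n\leq\ell_{n-1}+1$.
\item\label{it:prob} Let $w_n(\beta)=\#\{i:y_i(n)<\beta\}$. If $B$ is an $n$-ball and $\beta\in\Z\cup\{-\infty\}$ satisfies $\beta\leq\ell_{n-1}+1$ on $B$, then
\[
\mu\{\bth\in B:\ell_n\geq\beta\}=q^{-w_n(\beta)}\mu(B).
\]
\item\label{it:short} A shortest nonzero vector of $\Lambda_n(\bth)$ has norm $q^{-\max_iy_i(n)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By induction on $n$, we attach to each $n$-ball $B$ a vector $\mathbf{y}=\mathbf{y}(n)$ and an index $p$ with $y_p=\ell_{n-1}+1$, such that for every $\bth\in B$ there is $M\in\mathrm{GL}_{d+1}(\cO)$ satisfying
\begin{equation}\label{eq:basis}
\Lambda_n(\bth)=\bigoplus_{i=0}^d\cR\,x^{-y_i}M\mathbf{e}_i\qquad\text{and}\qquad(\text{top row of }M)\equiv\mathbf{e}_p^{\mathsf T}\pmod{x^{-1}}.
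\end{equation}
As $M$ preserves the norm, this implies \eqref{it:short}. It suffices to find $M$ at one point of $B$. Indeed, for $\bet\in\cO^d$ we have
\[
\Lambda_n(\bth+x^{-n}\bet)=u_{\bet}\Lambda_n(\bth),\qquad u_{\bet}=\begin{pmatrix}1&0\\ \bet&I_d\end{pmatrix},
\]
so if $M$ works at $\bth$, then $u_{\bet}M$ works at $\bth+x^{-n}\bet$. For $n=0$, take $\bth=0$, $M=I_{d+1}$, and $p=0$.

Now fix an $n$-ball $B$, a point $\bth\in B$, and $M$ as in \eqref{eq:basis}. The points $\bth'=\bth+x^{-n}\bet$ with $\bet\in\F^d$ represent the children of $B$. For each $\bet$, put $M'=u_{\bet}M$ and let $\mathbf{c}\in\F^{d+1}$ be the unique solution of
\[
M'\mathbf{c}\equiv\mathbf{e}_0,\qquad\text{equivalently}\qquad M\mathbf{c}\equiv(1,-\bet)\pmod{x^{-1}}.
\]
By the condition on the top row, $\bet\mapsto\mathbf{c}$ is a bijection from $\F^d$ onto $\{\mathbf{c}\in\F^{d+1}:c_p=1\}$.

Among the indices $j$ with $c_j\neq0$, choose one with $y_j$ minimal. The coefficients $c_ix^{y_i-y_j}$ in
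\[
x^{-y_j}M'\mathbf{c}=\sum_i c_ix^{y_i-y_j}\cdot x^{-y_i}M'\mathbf{e}_i
\]
lie in $\cR$, and the $j$th is a unit. So this vector can replace the $j$th basis vector of $\Lambda_n(\bth')$. Let $g=\operatorname{diag}(x^{-1},1,\dots,1)$ and define $M''$ by
\[
M''\mathbf{e}_j=xgM'\mathbf{c},\qquad M''\mathbf{e}_i=gM'\mathbf{e}_i\quad(i\neq j).
\]
Since $M'\mathbf{c}\equiv\mathbf{e}_0$, the matrix $M''$ has entries in $\cO$ and top row congruent to $\mathbf{e}_j^{\mathsf T}$. Also $\det M''=c_j\det M'$ is a unit. As $\Lambda_{n+1}(\bth')=g\Lambda_n(\bth')$, we obtain \eqref{eq:basis} at $\bth'$ with $n+1$, $M''$, $\mathbf{y}+\mathbf{e}_j$, $j$ in place of $n$, $M$, $\mathbf{y}$, $p$.

This completes the induction and proves \eqref{it:move}, with $\ell_n=\min\{y_i:c_i\neq0\}$. Property \eqref{it:speed} follows from $c_p=1$. Finally, $\ell_n\geq\beta$ means that $c_i=0$ for the $w_n(\beta)$ indices with $y_i<\beta$. If $\beta\leq y_p$, none of these indices is $p$, and \eqref{it:prob} follows.
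\end{proof}

We fix such functions once and for all. We call $y_i(n)$ the position of \textit{runner} $i$ at time $n$. At \textit{step} $n$, between times $n$ and $n+1$, one runner moves from $\ell_n$ to $\ell_n+1$.

\begin{definition}
Put $Y_n=\max_iy_i(n)$ and $Z_n=\min_iy_i(n)$. Step $n$ is a \textit{record} if $\ell_n=Y_n$, and a \textit{reset} if $\ell_n=Z_n$. The \textit{height} at time $n$ is
\[
h_n=\sum_{i=0}^d(Y_n-y_i(n))=(d+1)Y_n-n\geq0.
\]
\end{definition}
Thus $Y_n$ is the number of records before time $n$, and $Y_n\geq\frac{n}{d+1}$. The height rises by $d$ at a record and falls by $1$ at any other step. Iterating Proposition \ref{prop:race}\eqref{it:speed} gives
\begin{equation}\label{eq:speed}
\ell_n\geq\ell_t-(t-n)\qquad\text{for }n\leq t.
\end{equation}
The next lemma is an exact form of Dani's correspondence \cite{D}.

\begin{lemma}\label{lem:dani}
Let $0<\varepsilon\leq1$, and let $H\geq1$ be the integer with $q^{-H}<\varepsilon^d\leq q^{1-H}$. Then $\bth\in\DI(\varepsilon)$ if and only if $h_n\geq H$ for all large $n$. Consequently, $\bth\in\Sing$ if and only if $h_n\to\infty$.
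\end{lemma}
\begin{proof}
The condition $|b|<T$ is the same for all $T\in(q^{t-1},q^t]$, so it is enough to test \eqref{eq:DI} at $T=q^t$ for large integers $t$. There it reads
\[
\|b\bth-\mathbf{a}\|^d\leq q^{-H-t},\qquad0<|b|\leq q^{t-1}.
\]
For all $t$ with $dm<H+t\leq d(m+1)$, the first inequality says that $\|b\bth-\mathbf{a}\|\leq q^{-m-1}$. Hence it is enough to test $t=dm-H+1$ for large integers $m$. For this $t$, a solution is the same as a nonzero vector of $\Lambda_{t+m}(\bth)$ of norm at most $q^{-m-1}$, since such a vector cannot have $b=0$. Therefore $\bth\in\DI(\varepsilon)$ if and only if
\[
Y_{(d+1)m-H+1}>m\qquad\text{for all large }m.
\]
If this holds, take $m=Y_n$ with $n$ large. As $Y$ is non-decreasing, we get $n\leq(d+1)Y_n-H$, that is, $h_n\geq H$. Conversely, $h_n\geq H$ at $n=(d+1)m-H+1$ gives $Y_n>m$.
\end{proof}

\subsection{Barriers}
\begin{lemma}\label{lem:barrier}
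Let $B$ be an $m$-ball and $t\geq m$. For $m\leq n\leq t$, let $\beta_n:B\to\Z\cup\{-\infty\}$ be constant on $n$-balls. Put
\[
E=\{\bth\in B:\ell_n\geq\beta_n\text{ for }m\leq n\leq t\},\qquad W=\sum_{n=m}^tw_n(\beta_n).
\]
Then $\int_Eq^W\,d\mu\leq\mu(B)$. Equality holds if $\beta_m\leq\ell_{m-1}+1$ and $\beta_n\leq\beta_{n-1}+1$ for $m<n\leq t$.
\end{lemma}
\begin{proof}
The integral equals $\int_Bf_m\cdots f_t\,d\mu$, where $f_n=q^{w_n(\beta_n)}\mathbf{1}_{\{\ell_n\geq\beta_n\}}$. On each $n$-ball, $f_m\cdots f_{n-1}$ is constant. By Proposition \ref{prop:race}, the mean of $f_n$ on that ball is $1$ if $\beta_n\leq\ell_{n-1}+1$, and $0$ otherwise. Under the extra hypotheses, the second case occurs only where $f_m\cdots f_{n-1}=0$. Now integrate out $f_t,\dots,f_m$ in turn.
\end{proof}

We call $(\beta_n)$ a \textit{barrier}, and say that runner $i$ is \textit{counted} at time $n$ if $y_i(n)<\beta_n$. Then $W$ is the total number of times that runners are counted. A lower bound for $W$ will give an upper bound for measure, and vice versa.

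\section{Upper bound}\label{sec:upper}
We sort the $N$-balls according to the way records and resets alternate.

\begin{definition}
Let $N\geq1$ and $\bth\in\cO^d$. Divide the records among the steps $0,\dots,N-1$ into \textit{blocks}, by placing consecutive records $n<n'$ in the same block exactly when there is no reset in $(n,n']$. For $j=1,\dots,J$, let $s_j$ and $t_j$ be the first and last records of the $j$th block, and let $k_j$ be its number of records. The \textit{$N$-pattern} of $\bth$ is the sequence of triples
\[
(\gamma_j,L_j,k_j)=(h_{s_j},\ t_j-s_j+1,\ k_j),\qquad j=1,\dots,J.
\]
\end{definition}
Step $0$ is both a record and a reset, so $s_1=0$ and $1\leq J\leq N$. With $t_0=-1$, each interval $(t_{j-1},s_j]$ contains a reset and no interval $(s_j,t_j]$ does. The $N$-pattern is constant on $N$-balls, and
\begin{equation}\label{eq:pattern}
1\leq k_j\leq L_j,\qquad\sum_jL_j\leq N,\qquad\sum_jk_j=Y_N\geq\frac{N}{d+1}.
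\end{equation}

\begin{proposition}\label{prop:pattern}
The set $P$ of points with a given $N$-pattern satisfies $\mu(P)\leq\prod_jq^{-\gamma_j-d(k_j-1)}$.
\end{proposition}
\begin{proof}
The pattern determines the numbers
\[
Y_{s_j}=k_1+\dots+k_{j-1},\quad s_j=(d+1)Y_{s_j}-\gamma_j,\quad t_j=s_j+L_j-1,\quad Y_{t_j}=Y_{s_j}+k_j-1.
\]
Treating them as constants, define a barrier on $\cO^d$ for $0\leq n\leq t_J$ by
\[
\beta_n=\begin{cases}
Y_{s_j}-(s_j-n)&\text{if }t_{j-1}<n\leq s_j,\\
\max\{Y_{t_j}-(t_j-n),\ Z_n+1\}&\text{if }s_j<n\leq t_j.
\end{cases}
\]
By \eqref{eq:speed} and the absence of resets in $(s_j,t_j]$, we have $\ell_n\geq\beta_n$ on $P$. So by Lemma \ref{lem:barrier} it suffices to show that $W\geq\sum_j(\gamma_j+d(k_j-1))$ on $P$. Fix a point of $P$ and an index $j$, and write $s,t,k$ for $s_j,t_j,k_j$.

\textit{The interval $(t_{j-1},s]$ contributes at least $\gamma_j$.} It contains a reset $r$, and $\beta_r\leq\ell_r=Z_r\leq y_i(s)$ for every $i$. From time $r$ to time $s$ the barrier rises in unit steps to $Y_s$, and runner $i$ is counted whenever $\beta_n>y_i(s)$. The contribution is therefore at least $\sum_i(Y_s-y_i(s))=\gamma_j$.

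\textit{The interval $(s,t]$ contributes at least $d(k-1)$.} Choose a runner in last position at time $s+1$. As there is no reset, it stays at rest in last position and is counted $t-s$ times. Each of the other $d$ runners $i$ is counted whenever $y_i(t)<Y_t-(t-n)$, hence at least
\[
\min\{t-s,\ Y_t-y_i(t)\}\geq(k-1)-(y_i(t)-y_i(s))
\]
times. Here we used $t-s\geq k-1$ and $Y_t=Y_s+k-1\geq y_i(s)+k-1$. The advances $y_i(t)-y_i(s)$ add up to at most $t-s$, so the contribution is at least $(t-s)+d(k-1)-(t-s)$.
\end{proof}

\begin{corollary}\label{cor:upper}
For $0<\varepsilon\leq1$,
\[
\dimH\DI(\varepsilon)\leq\frac{d^2}{d+1}+\frac{\sqrt{2(q\varepsilon)^d}}{\log q}.
\]
Consequently, $\dimH\Sing\leq\frac{d^2}{d+1}$.
\end{corollary}
\begin{proof}
Let $H$ be as in Lemma \ref{lem:dani} and put $\tau=\sqrt{2(q\varepsilon)^d}$. By that lemma and countable stability, it suffices to bound the dimension of $A=\{\bth:h_n\geq H\text{ for all }n\geq n_0\}$ for each $n_0\geq1$. By Proposition \ref{prop:pattern} and \eqref{eq:pattern}, the number of $N$-balls with a given pattern is at most
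\begin{equation}\label{eq:count}
q^{dN}\prod_jq^{-\gamma_j-d(k_j-1)}\leq q^{\frac{d^2}{d+1}N}e^{\tau N}\prod_jq^{d-\gamma_j}e^{-\tau L_j}.
\end{equation}
We sum this over the patterns of points of $A$. For $j>n_0$ we have $s_j\geq n_0$, so $\gamma_j\geq H$, and the sum over the $j$th triple is at most
\[
\sum_{\gamma\geq H}q^{d-\gamma}\sum_{L\geq1}Le^{-\tau L}\leq\frac{2q^{d-H}}{(2\sinh(\tau/2))^2}\leq\frac{2q^{d-H}}{\tau^2}\leq1.
\]
For $j\leq n_0$ we allow all $\gamma\geq0$, which multiplies this bound by $q^H$. Since $J$ takes at most $N$ values, \eqref{eq:count} shows that the number of $N$-balls meeting $A$ is at most $Nq^{Hn_0}q^{\frac{d^2}{d+1}N}e^{\tau N}$. Lemma \ref{lem:dim}(1) gives the first assertion, and letting $\varepsilon\to0$ gives the second.
\end{proof}

\section{Lower bound}\label{sec:lower}
\subsection{The Cantor structure}
We shall repeat a single move: the leader sprints ahead, a reset occurs, and the next record is set before the height has fallen below $H$.

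\begin{definition}\label{def:offspring}
An $m$-ball $B$ with $m\geq1$ is a \textit{record ball} if step $m-1$ is a record on $B$. Its \textit{weight} is $\omega(B)=q^{dY_m}\mu(B)$. For integers $k>H\geq1$, let $\cF(B,k,H)$ be the family of all $(s+1)$-balls in $B$, with $s$ arbitrary, on which
\begin{enumerate}
\item[(a)] the steps $m,\dots,m+k-2$ are records and the step $r=m+k-1$ is a reset;
\item[(b)] $s$ is the first record after $r$, and $h_s\geq H$.
\end{enumerate}
\end{definition}
A runner who has just set a record is the sole leader. Hence $r$ is not a record, and $Y_{s+1}=Y_m+k$. The members of $\cF(B,k,H)$ are record balls, and there are finitely many of them because $h_s\geq H$ bounds $s$. A point determines its $k$ and $s$, so these balls are pairwise disjoint, also as $k$ varies.

On each of them, the height rises until time $r$, falls until time $s$, and then rises once more. Thus
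\begin{equation}\label{eq:high}
h_{s+1}\geq H\qquad\text{and}\qquad h_n\geq\min\{h_m,H\}\quad\text{for }m\leq n\leq s+1.
\end{equation}
Moreover, \eqref{eq:speed} gives $s-r\geq\ell_s-\ell_r=Y_r-Z_r\geq h_r/d$. Since $h_r=h_m+d(k-1)$, it follows that
\begin{equation}\label{eq:low}
h_{s+1}=h_r-(s-r)+d\leq\left(1-\frac1d\right)h_m+dk.
\end{equation}

\subsection{Dimension estimates}
The lower bounds rest on the following estimate, which we prove in \S\ref{subsec:proof}.

\begin{proposition}\label{prop:offspring}
For every record ball $B$ and all integers $k>H\geq1$,
\[
\sum_{B'\in\cF(B,k,H)}\omega(B')\geq q^{d-1-H}\omega(B).
\]
\end{proposition}

\begin{corollary}\label{cor:lower}
We have $\dimH\Sing\geq\frac{d^2}{d+1}$, and $\dimH\DI(\varepsilon)\geq\frac{d^2}{d+1}+\frac{\varepsilon^d}{6q}$ for $0<\varepsilon\leq1$.
\end{corollary}
\begin{proof}
For $\DI(\varepsilon)$, let $H_j=H$ for all $j\geq1$, with $H$ as in Lemma \ref{lem:dani}. For $\Sing$, let $H_j=1+\lfloor\frac12\log_qj\rfloor$. In both cases $K_j=q^{H_j}$ is non-decreasing, $K_j>H_j$, and $K_j=o(j)$. Put $\kappa=\lim_j1/K_j$, so that $\kappa\geq\varepsilon^d/q$ in the first case and $\kappa=0$ in the second.

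Generation $0$ consists of a single $1$-ball, which is a record ball with $Y_1=1$, $h_1=d$, and weight $1$. The \textit{offspring} of a ball $B$ of generation $j-1$ are the members of the families $\cF(B,k,H_j)$ with $K_j<k\leq2K_j$, and all these offspring form generation $j$. Let $C$ be the compact set of points that lie in a ball of every generation.

By Proposition \ref{prop:offspring}, the offspring of $B$ have total weight at least $K_jq^{d-1-H_j}\omega(B)=q^{d-1}\omega(B)$. Divide the mass of each ball among its offspring in proportion to their weights. This defines a probability measure $\nu$ on $C$ such that
\begin{equation}\label{eq:mass}
\nu(B)\leq q^{-(d-1)j}\omega(B)\qquad\text{for $B$ of generation }j.
\end{equation}

Let $\bth\in C$, and let the ball $B_j$ of generation $j$ containing it be an $n_j$-ball. By \eqref{eq:high}, we have $h_n\geq H_j$ for $n_j\leq n\leq n_{j+1}$ and $j\geq1$. Lemma \ref{lem:dani} therefore gives $C\subseteq\DI(\varepsilon)$ in the first case and $C\subseteq\Sing$ in the second.

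By \eqref{eq:low} and induction, $h_{n_j}\leq2d^2K_j$ for $j\geq1$. Also $Y_{n_j}-Y_{n_{j-1}}\leq2K_j$. Since $n_j=(d+1)Y_{n_j}-h_{n_j}$, we obtain, uniformly in $\bth$,
\[
j\leq n_j\leq(d+1)(1+2jK_j),\qquad h_{n_j}=o(j),\qquad n_{j+1}-n_j=o(j).
\]
In particular, $j\geq\frac{\kappa}{2(d+1)}n_j-1$. Now $\log_q\omega(B_j)=d(Y_{n_j}-n_j)=\frac{d}{d+1}h_{n_j}-\frac{d^2}{d+1}n_j$, so \eqref{eq:mass} yields
\[
\nu(B_j)\leq q^{-\sigma n_j+o(n_j)},\qquad\text{where }\sigma=\frac{d^2}{d+1}+\frac{d-1}{2(d+1)}\kappa.
\]
For $n_j\leq n<n_{j+1}$, the $n$-ball containing $\bth$ lies in $B_j$, and $n_j=n-o(n)$. By Lemma \ref{lem:dim}(2), $\dimH C\geq\sigma\geq\frac{d^2}{d+1}+\frac{\kappa}{6}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:offspring}}\label{subsec:proof}
We keep the notation of Definition \ref{def:offspring}. Since $Y_{s+1}=Y_m+k$, we have to show that (a) and (b) hold on a proportion at least $q^{-d(k-1)-1-H}$ of $B$.

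If step $n-1$ is a record, then $\ell_{n-1}+1=Y_n>Z_n$ and $w_n(Y_n)=d$. Apply Proposition \ref{prop:race}\eqref{it:prob} with $\beta=Y_n$ and with $\beta=Z_n+1$. It shows that step $n$ is a record on a proportion $q^{-d}$ of the $n$-ball, and a reset on a proportion at least $1-q^{-1}\geq q^{-1}$. So (a) holds on a proportion at least $q^{-d(k-1)-1}$ of $B$. It remains to prove that (b) holds on a proportion at least $q^{-H}$ of each $(r+1)$-ball $B^*\subseteq B$ satisfying (a).

Let $Y$ be the value of $Y_r$ on $B^*$. Put $t=(d+1)Y-H$, the time at which the height would reach $H$ if no further record occurred. At time $r$, each of the $d\geq2$ runners other than the leader is at least $k$ behind. Hence $h_r\geq(Y-Z_r)+k$, and so
\[
t-r=h_r-H>Y-Z_r=Y-\ell_r.
\]
For $r<n\leq t$, define a barrier on $B^*$ by
\[
\beta_n=\begin{cases}Y-(t-n)&\text{if there is no record strictly between $r$ and $n$},\\-\infty&\text{otherwise}.\end{cases}
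\]
Then $\beta_{r+1}\leq\ell_r+1$ and $\beta_n\leq\beta_{n-1}+1$, so Lemma \ref{lem:barrier} gives $\int_Eq^W\,d\mu=\mu(B^*)$.

Fix a point of $E$. If there is no record strictly between $r$ and $t$, then $\ell_t\geq\beta_t=Y=Y_t$, so $t$ is a record. Thus the first record $s$ after $r$ exists and satisfies $s\leq t$. Therefore $h_s=H+(t-s)\geq H$, and (b) holds on $E$.

Suppose that runner $i$ is counted at time $n$, so that $n\leq s$. The barrier rises until time $s$, and on $E$ no runner behind it can move. Hence $y_i(s)=y_i(n)<\beta_n\leq\beta_s$. It follows that runner $i$ is counted at most $(\beta_s-y_i(s))^+$ times, where $z^+=\max\{z,0\}$. As $t-s$ and all the $Y-y_i(s)$ are non-negative,
\[
W\leq\sum_i\big(Y-y_i(s)-(t-s)\big)^+\leq\big(h_s-(t-s)\big)^+=H.
\]
We conclude that $\mu(E)\geq q^{-H}\mu(B^*)$, as required.\qed

\end{document}
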